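\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[A short disproof of Shokurov's index conjecture]
{A short proof that Shokurov's index conjecture fails in the non-klt case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nakamura and Shibata that threefold singularities with minimal log discrepancy one can have any Cartier index.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over an algebraically closed field $k$ of characteristic zero.

A point $p$ of a normal $\mathbb{Q}$-Gorenstein variety $X$ has two basic numerical invariants.
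One is the minimal log discrepancy $\operatorname{mld}_p(X)$.
The other is the \textit{Cartier index} of $K_X$ at $p$, the least $r \ge 1$ for which $rK_X$ is Cartier near $p$.
Shokurov asked whether the first controls the second.

\begin{conj}[Shokurov, cf.\ {\cite[Question 5.2]{Kaw15}}]\label{conj:index}
Fix an integer $n \ge 1$ and a real number $a \ge 0$.
As $p \in X$ ranges over the closed points of $n$-dimensional normal $\mathbb{Q}$-Gorenstein varieties with $\operatorname{mld}_p(X)=a$, the Cartier index of $K_X$ at $p$ stays bounded.
\end{conj}

The answer is positive for surfaces \cite{CH21}.
For threefolds, it is positive when $a=0$ \cite{Ish00,Fuj01}, and when the singularity is terminal \cite{Kaw92} or canonical \cite{Kaw15}.
In every dimension, it is positive for toric singularities \cite{Amb09} and for quotient singularities \cite{NS22}.
On the other hand, Fujino observed that log canonicity alone does not bound the index.
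His examples are cyclic quotients of the product of a cubic cone and a line \cite[Example 5.1 in the arXiv version]{Fuj01}.

Nakamura and Shibata recently disproved the conjecture by establishing the following theorem \cite[Theorem 1.2]{NS26}.
The purpose of this note is to give it a simpler proof.

\begin{thm}[$=$ Theorem \ref{thm:example}]\label{thm:main}
Let $m$ be any positive integer.
There is a normal $\mathbb{Q}$-Gorenstein threefold $X_m$ with a closed point $0$ at which the minimal log discrepancy is $1$ and $K_{X_m}$ has Cartier index $m$.
Consequently, Conjecture~\ref{conj:index} is false for $(n,a)=(3,1)$.
\end{thm}

In \cite{NS26}, the singularity is defined as a cyclic quotient of the product of an elliptic cone and a line.
Its minimal log discrepancy is obtained from three results of \cite{NS24} on virtually free actions.
Its index is found by passing to a resolution of the quotient, applying adjunction to the exceptional divisor, identifying the Picard group of that divisor, and descending a differential form.

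We start from the resolution instead (see Example \ref{eg:X_m}).
Take a smooth plane cubic $C$ and a line bundle $M$ of order $m$ on it.
Let $\pi \colon W \to C$ be the total space of $\mathcal{O}_C(-1) \oplus M$.
An explicit map to $\mathbb{A}^4$ contracts the subbundle $F = 0 \oplus M$ to a curve and the zero section to a point.
The whole theorem then follows from the formula
\[
\mathcal{O}_W(K_W+F) \cong \pi^* M^{-1}.
\]
It shows at once that the contracted variety is $\mathbb{Q}$-Gorenstein, that its index is the order of $M$, and that its log discrepancies are those of the smooth pair $(W,F)$, which locally does not depend on $m$.
No group action, cone singularity, or adjunction formula enters the argument.
The only general theorem we use is Stein factorization.

What is new here is the proof, not the singularities.
Up to the degree of the negative summand, $W$ is the resolution that appears in \cite{NS26}, and the idea of detecting the index on the elliptic curve over $0$ is taken from there.
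Remark \ref{rmk:comparison} explains how our argument applies to the varieties of \cite{NS26} themselves.
Like those, our examples are log canonical but not klt, so they say nothing about the klt case of the conjecture.

\section{Preliminaries}

We fix our conventions on log discrepancies and carry out the one local computation that we need.

\begin{defi}\label{defi:mld}
Let $X$ be a normal variety of dimension at least two, and let $\Delta$ be a divisor such that $K_X+\Delta$ is $\mathbb{Q}$-Cartier.
For a prime divisor $E$ on a normal variety $X'$ with a proper birational morphism $\mu \colon X' \to X$, write $c_X(E) := \mu(E)$ and
\[
a_E(X,\Delta) := 1 + \operatorname{ord}_E \bigl( K_{X'} - \mu^*(K_X+\Delta) \bigr),
\]
where $\mu_* K_{X'} = K_X$.
This \textit{log discrepancy} depends only on the valuation $\operatorname{ord}_E$.
For a proper closed subset $Z \subset X$, set
\[
\operatorname{mld}_Z(X,\Delta) := \inf_{c_X(E) \subset Z} a_E(X,\Delta).
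\]
We drop $\Delta$ from the notation when it is zero.
\end{defi}

The next lemma is standard (cf.\ \cite[Corollary 2.31]{KM98}); we include its proof.

\begin{lem}\label{lem:smooth}
Let $W$ be a smooth threefold, $F \subset W$ a smooth prime divisor, and $Z \subset F$ a smooth irreducible closed curve.
Then $\operatorname{mld}_Z(W,F)=1$.
\end{lem}

\begin{proof}
Let $E$ be a divisor over $W$ with $c_W(E) \subset Z$.
Near a closed point of $c_W(E)$, choose local coordinates $u,v,z$ with $F=\{u=0\}$ and $Z=\{u=v=0\}$.
The form
\[
\theta := \frac{du}{u} \wedge dv \wedge dz = v \cdot \frac{du}{u} \wedge \frac{dv}{v} \wedge dz
\]
is a local generator of $\mathcal{O}_W(K_W+F)$, so $a_E(W,F) = 1+\operatorname{ord}_E \theta$.
If $s$ is a uniformizer at the generic point of $E$, then each of $du/u$ and $dv/v$ is an integer multiple of $ds/s$ plus a form regular at that point.
Since $ds \wedge ds=0$, the form $\theta/v$ has at most a simple pole along $E$.
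Hence $a_E(W,F) \ge \operatorname{ord}_E v \ge 1$.

Equality holds for the exceptional divisor of the blow-up of $Z$.
Indeed, in the chart $u=vw$ this divisor is $\{v=0\}$, and $\theta = (dw/w) \wedge dv \wedge dz$ has order zero along it.
\end{proof}

We use \textit{Stein factorization} in the following form \cite[\S 4.3]{EGA3}.
A proper morphism $\varphi \colon W \to A$ from a normal variety to an affine variety factors as
\[
W \xrightarrow{\ f\ } X := \operatorname{Spec} \Gamma(W,\mathcal{O}_W) \xrightarrow{\ g\ } A,
\]
where $X$ is a normal variety, $g$ is finite, and $f$ is proper and surjective with $f_*\mathcal{O}_W=\mathcal{O}_X$.
The fibers of $f$ over closed points are the connected components of the fibers of $\varphi$ over closed points.

\section{Construction of the counterexamples}

We first write down a smooth threefold $W$ and then obtain $X_m$ from it by a contraction.

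\begin{eg}[$X_m$]\label{eg:X_m}
Let $C \subset \mathbb{P}^2$ be a smooth cubic.
Since $\operatorname{Pic}^0(C)$ is an elliptic curve in characteristic zero, it contains a line bundle $M$ of order exactly $m$.
Fix an isomorphism $M^{\otimes m} \cong \mathcal{O}_C$, so that $y^{\otimes m}$ is a scalar for every vector $y$ in a fiber of $M$.

Let $\pi \colon W \to C$ be the total space of $\mathcal{O}_C(-1) \oplus M$, that is, the smooth threefold
\[
W = \bigl\{ (p,x,y) \bigm| p \in C,\ x \in \ell_p,\ y \in M_p \bigr\},
\]
where $\ell_p \subset \mathbb{A}^3$ is the line represented by $p$.
It contains the smooth surface $F := \{x=0\}$ and the zero section $Z := \{x=y=0\} \cong C$.
Define
\[
\varphi \colon W \longrightarrow \mathbb{A}^3 \times \mathbb{A}^1, \qquad (p,x,y) \longmapsto (x,y^{\otimes m}).
\]
The morphism $(\pi,\varphi) \colon W \to C \times \mathbb{A}^4$ is finite, because on the two summands it is a closed embedding and an $m$-th power map, respectively.
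As $C$ is projective, $\varphi$ is proper.
Let
\[
W \xrightarrow{\ f\ } X_m \xrightarrow{\ g\ } \mathbb{A}^4
\]
be its Stein factorization.
The fiber of $\varphi$ over the origin is the connected curve $Z$.
Thus $f(Z)$ is a closed point, which we call $0$, and $f^{-1}(0)=Z$ as sets.
\end{eg}

\begin{thm}\label{thm:example}
The variety $X_m$ of Example \ref{eg:X_m} is a normal $\mathbb{Q}$-Gorenstein threefold with the following properties.
\begin{enumerate}
\item $\operatorname{mld}_0(X_m)=1$.
\item $K_{X_m}$ has Cartier index $m$ at $0$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $X := X_m$, which is normal by construction.
A nonzero vector $x$ determines $p$, so $\varphi$ has finite fibers over $\{x \ne 0\}$.
Over this open set $f$ is therefore finite, and hence an isomorphism, since $f_*\mathcal{O}_W=\mathcal{O}_X$.
Moreover, $\dim f(F) \le 1$, because $g$ is finite and $\varphi(F) \subset \{0\} \times \mathbb{A}^1$.
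Thus $f$ is birational, and $F$ is its only exceptional divisor.

The total space of a vector bundle $V$ on $C$ has canonical bundle $\pi^*(\omega_C \otimes \det V^{\vee})$.
As $\omega_C$ is trivial, we get $\mathcal{O}_W(K_W) \cong \pi^*(\mathcal{O}_C(1) \otimes M^{-1})$.
The divisor $F$ is cut out by the tautological section $x$ of $\pi^*\mathcal{O}_C(-1)$.
Therefore
\begin{equation}\label{eq:key}
\mathcal{O}_W(K_W+F) \cong \pi^* M^{-1}.
\end{equation}
In particular, $m(K_W+F)=\operatorname{div}_W(h)$ for some $h \in k(W)^\times = k(X)^\times$.
Pushing forward to $X$ gives $mK_X=\operatorname{div}_X(h)$, so $mK_X$ is Cartier.
Pulling this back to $W$ and dividing by $m$ gives
\begin{equation}\label{eq:crepant}
f^*K_X = K_W+F.
\end{equation}

By \eqref{eq:crepant}, we have $a_E(X)=a_E(W,F)$ for every divisor $E$ over $X$.
Since $f^{-1}(0)=Z$, Lemma \ref{lem:smooth} yields
\[
\operatorname{mld}_0(X)=\operatorname{mld}_Z(W,F)=1,
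\]
which is (1).

For (2), we have seen that $mK_X$ is Cartier.
Conversely, suppose that $cK_X$ is Cartier at $0$ for an integer $c \ge 1$.
By \eqref{eq:crepant}, the divisor $c(K_W+F)$ is then principal on a neighborhood of $Z$.
Restricting \eqref{eq:key} to $Z \cong C$ shows that $M^{\otimes c}$ is trivial, so $m$ divides $c$.
\end{proof}

\begin{rmk}\label{rmk:comparison}
The argument also applies to the original examples, as follows.
One may replace $\mathcal{O}_C(-1)$ by a line bundle $N$ of degree $-1$ on an elliptic curve $C$.
Embed $C$ in $\mathbb{P}^2$ so that $N^{\otimes 3} \cong \mathcal{O}_C(-1)$, and put $\varphi(p,x,y) := (x^{\otimes 3},y^{\otimes m})$.
The proof goes through unchanged, since $N$ cancels in \eqref{eq:key}.

Now the resolution $W_m = (\widetilde{Y} \times \mathbb{A}^1)/G$ used in \cite{NS26} is the quotient of a sum of two line bundles by a cyclic group $G$ of order $m$, which acts freely on the base elliptic curve.
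The first summand has degree $-m$ and descends to a line bundle $N$ of degree $-1$.
The second is trivial, with $G$ acting by a faithful character, and descends to a line bundle $M$ of order $m$.
So $W_m$ is the total space of $N \oplus M$, and the affine variety of \cite[Example 3.1]{NS26} is $\operatorname{Spec}\Gamma(W_m,\mathcal{O}_{W_m})$.
\end{rmk}

\end{document}
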